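\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Am}{\mathcal{A}}
\newcommand{\e}{\epsilon}
\newcommand{\ub}{\bar u}
\newcommand{\MS}{\overline{\rm MS}}

\begin{document}
\title{Two-loop corrections to the diphoton decay of the Higgs boson
in the type~II Seesaw Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the two-loop contribution of the Higgs triplet of the type II Seesaw
Model to the diphoton decay of the Standard Model-like Higgs boson, for a
negligible triplet vacuum expectation value. Two closed formulas are obtained.
The first gives the leading corrections due to the triplet quartic couplings and
to the top quark, for arbitrary mass splittings and to all orders in
$\lambda_i v^2/M^2$, where $M$ is the triplet mass parameter. The second is the
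two-loop coefficient of the operator $H^\dagger H F_{\mu\nu}F^{\mu\nu}$, with
$\gamma$, $Z$ and $W$ exchange included. Together with the published one-loop
amplitude of the effective theory, it completes the next-to-leading order
prediction at order $v^2/M^2$. In terms of the triplet pole mass, the new term
raises the isospin-blind part of the coefficient by about $10\%$ for couplings of
order one. For $M\approx1$~TeV this exceeds the leading logarithmic correction
and has the opposite sign.
\end{abstract}

\section{Introduction}

The LHC experiments have measured the diphoton signal strength of the $125$~GeV
Higgs boson to about $6\%$ (see e.g.\ \cite{DS2}), in agreement with the Standard
Model (SM). Future colliders aim at the percent level. Since this decay is loop
induced, it responds to new charged states even when these escape direct
detection.

The Type II Seesaw Model \cite{seesaw} offers two such states, $H^\pm$ and
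$H^{\pm\pm}$. Their one-loop contribution to the decay $\Hh\to\gamma\gamma$ of the
SM-like state $\Hh$ was obtained by Arhrib, Benbrik, Chabab, Moultaka and Rahili
\cite{source}, who showed that it can strongly enhance or suppress the rate, and
turned this into bounds on the $H^{\pm\pm}$ mass. The analysis was then extended
to negative couplings and combined with stability and precision constraints
\cite{later}. It was recently used to probe spectra that direct searches do not
cover \cite{Ash}. The Higgs decays of the model \cite{Aiko}, and its matching onto
the SM effective field theory (SMEFT) \cite{match}, are now known in full at one
loop. For the diphoton channel, however, one loop is only the leading order.

Two-loop results exist for other scalar sectors: the aligned two Higgs doublet
model \cite{DS1}, the inert doublet model \cite{ABK} and the real triplet model
\cite{DS2}. They are obtained for vanishing electroweak gauge couplings and
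vanishing Higgs mass. For the complex triplet, the two-loop dimension-six action
has been studied in \cite{ADD}, keeping only the graphs in which all internal
lines are heavy. We have not found a calculation of the diphoton amplitude of this
model that includes the exchange of the Higgs, Goldstone and gauge bosons inside
the triplet loop.

The purpose of this paper is to supply it. Our first result,
Eq.~(\ref{eq:resA}), is the analogue of \cite{DS1,ABK,DS2} for the type II seesaw.
It keeps in addition the exact Higgs mass dependence of the terms due to the
triplet self-couplings and to the top quark. Our second result,
Eq.~(\ref{eq:resB}), removes the approximation of vanishing gauge couplings at
order $v^2/M^2$. This matters because the triplet is highly charged: the gauge
terms turn out to dominate the two-loop matching unless the quartic couplings are
very large.

The tools are standard. We use the low-energy theorem \cite{LET}, as in
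\cite{DS1,ABK,DS2}, proper-time propagators in a constant field
\cite{Schwinger}, and the expansion by regions \cite{regions}. A similar
combination of two-loop matching and one-loop SMEFT matrix elements was applied to
the oblique parameters of a singlet model in \cite{HMS}.

Section 2 collects the masses and couplings of the doublet-triplet Higgs model
(DTHM). The two results are derived in section 3. Section 4 contains the
cross-checks and the size of the corrections, and section 5 our conclusions.

\section{The DTHM Model}

We follow the conventions of \cite{source,potential}. The doublet $H$ and the
triplet $\Delta$ have the potential
\begin{align}
V={}&-m_H^2H^\dagger H+\frac{\lambda}{4}(H^\dagger H)^2
+M^2\,{\rm Tr}\Delta^\dagger\Delta
+\lambda_1H^\dagger H\,{\rm Tr}\Delta^\dagger\Delta
+\lambda_2({\rm Tr}\Delta^\dagger\Delta)^2\nonumber\\
&+\lambda_3{\rm Tr}(\Delta^\dagger\Delta)^2
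+\lambda_4H^\dagger\Delta\Delta^\dagger H
+[\mu H^Ti\tau_2\Delta^\dagger H+{\rm h.c.}],
\end{align}
with
\begin{equation}
H=\begin{pmatrix}G^+\\ (\phi+h+iG^0)/\sqrt2\end{pmatrix},\qquad
\Delta=\begin{pmatrix}\chi_1/\sqrt2&\chi_2\\ \chi_0&-\chi_1/\sqrt2\end{pmatrix}.
\end{equation}
The complex field $\chi_q$ has electric charge $q$. The background $\phi$ is
constant, and is set at the end to the minimum $v$ of the loop-corrected
potential.

The $\rho$ parameter restricts the triplet vacuum expectation value
$v_t\propto\mu$ to a few GeV at most. By lepton number conservation the amplitude
depends on $\mu$ only through $|\mu|^2$, so that for a heavy triplet the effect of
$\mu$ is of order $v_t^2/v^2$. We set $\mu=0$ and neglect the triplet Yukawa
couplings. Then $\Hh=h$, and triplet number is conserved.

The squared masses of the $\chi_q$ are
\begin{equation}
x_q=M^2+\tfrac12\kappa_q\phi^2,\qquad
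\kappa_2=\lambda_1,\quad\kappa_1=\lambda_1+\tfrac12\lambda_4,\quad
\kappa_0=\lambda_1+\lambda_4 .
\end{equation}
We will often need $\sigma\equiv\sum_qq^2\kappa_q=5\lambda_1+\frac12\lambda_4$.
The cubic couplings of the triplet are
\begin{equation}
V_{\rm cub}=\phi\,h\sum_q\kappa_q|\chi_q|^2
+\frac{\lambda_4\phi}{2}\left[G^+(\chi_1^*\chi_0-\chi_2^*\chi_1)+{\rm h.c.}\right].
\label{eq:cubic}
\end{equation}
For the self-interaction we use
${\rm Tr}(\Delta^\dagger\Delta)^2=(\sum_q|\chi_q|^2)^2-2|\chi_1^2/2+\chi_2\chi_0|^2$.
Contracting all fields in pairs, with $J_q=\langle|\chi_q|^2\rangle$, gives
$\frac12\sum\Lambda_{qq'}J_qJ_{q'}$, where
\begin{equation}
\Lambda=\begin{pmatrix}
4\lambda_2+4\lambda_3&2\lambda_2+2\lambda_3&2\lambda_2\\
2\lambda_2+2\lambda_3&4\lambda_2+2\lambda_3&2\lambda_2+2\lambda_3\\
2\lambda_2&2\lambda_2+2\lambda_3&4\lambda_2+4\lambda_3\end{pmatrix}.
\end{equation}
Each row sums to $8\lambda_2+6\lambda_3$.

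All couplings are $\MS$ parameters at the scale $Q$, in $d=4-2\e$ dimensions.
Squared masses inside logarithms and non-integer powers are in units of $Q^2$, and
a factor $e^{\gamma_E\e}$ per loop is understood. We denote the loop factor by
$\hbar=1/16\pi^2$, and write $\ub=1-u$ and $D=\phi^2\,\partial/\partial\phi^2$.

\section{$\Hh\to\gamma\gamma$ at two loops}

We write the partial width as
\begin{equation}
\Gamma(\Hh\to\gamma\gamma)=\frac{G_F\alpha^2m_h^3}{128\sqrt2\,\pi^3}\,|\Am|^2 ,
\end{equation}
with $\alpha$ in the Thomson limit. The one-loop result of \cite{source} is
\begin{equation}
\Am=\Am_{\rm SM}+\sum_qq^2\,\frac{\kappa_qv^2}{2x_q}\,A_0(\tau_q),\qquad
\Am_{\rm SM}=A_1(\tau_W)+\sum_fN_cQ_f^2A_{1/2}(\tau_f)\approx-6.5 .
\label{eq:LO}
\end{equation}
Here $\tau_i=m_h^2/4m_i^2$, $A_{1}$ and $A_{1/2}$ are the usual $W$ and fermion
loop functions, and $A_0(\tau)=(\arcsin^2\!\sqrt\tau-\tau)/\tau^2$ tends to $1/3$
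at small $\tau$.

\subsection{Hard and soft contributions}

We assume $x_q\gg m_h^2,m_W^2,m_Z^2$ and use the background-field Feynman gauge
\cite{BFM}. Triplet lines form closed loops. In dimensional regularization a
two-loop graph containing them is therefore the sum of two regions.

In the \emph{soft} region the triplet loop carries a large momentum and the other
loop a small one. These terms add up to the one-loop amplitude of the effective
theory obtained by integrating out $\Delta$ at one loop. That theory is gauge
invariant, so its on-shell amplitude may be evaluated in any gauge.

In the \emph{hard} region both momenta are large, and the integrand is Taylor
expanded in the light masses and external momenta. The result is a local
Lagrangian, to be used at tree level. To lowest order in derivatives, the term
that contributes to $\Hh\to\gamma\gamma$ is
\begin{equation}
\mathcal{L}=\tfrac14\hbar e^2\,\Pi(\phi)\,F_{\mu\nu}F^{\mu\nu},
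\label{eq:Pi}
\end{equation}
and its contribution to $\Am$ is $D\Pi$ \cite{LET}. We can read off $\Pi$ from the
vacuum energy density in a constant magnetic field $B$, which contains
$-\frac12\hbar e^2B^2\,\Pi$.

In this background, the Euclidean propagator of a scalar of squared mass $x$ and
charge $q$, between points separated by $\xi$, is \cite{Schwinger}
\begin{equation}
\int_0^\infty\!\frac{dt}{(4\pi t)^{d/2}}\,\frac{\theta}{\sinh\theta}\,
\exp\Big[-xt-\frac{\xi_\parallel^2}{4t}-\frac{b\coth\theta}{4}\,\xi_\perp^2\Big],
\qquad b=eqB,\quad\theta=bt ,
\label{eq:prop}
\end{equation}
times a phase. The phases cancel in the vacuum graphs by charge conservation. At
one loop one finds $\Pi=-\frac13\Gamma(\e)\sum_qq^2x_q^{-\e}$, which reproduces
Eq.~(\ref{eq:LO}) at $\tau_q=0$. A shift $\delta x_q$ of the masses, and in
particular a mass counterterm, gives
\begin{equation}
\delta\Pi=\tfrac13\sum_qq^2\,x_q^{-1-\e}\,\delta x_q
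\label{eq:shift}
\end{equation}
up to a factor $1+O(\e^2)$.

The two-loop vacuum graphs with triplet lines are figure-eights and sunsets. A
figure-eight with one light loop is scaleless in the hard region and vanishes.
There remain the figure-eight with two triplet loops, and the sunsets with two
triplet lines and one line $h$, $G^\pm$, $\gamma$, $Z$ or $W^\pm$.

\subsection{Scalar exchange}

At $\xi=0$, Eq.~(\ref{eq:prop}) gives
$J_q=\hbar[x_q(\ln x_q-1-1/\e)-b^2/6x_q+\dots]$. After the pole is removed by the
mass counterterm, the figure-eight contributes
\begin{equation}
\Pi_8=\frac{\hbar}{3}\sum_{q,q'}\frac{q^2}{x_q}\,\Lambda_{qq'}\,
x_{q'}(\ln x_{q'}-1).
\label{eq:Pi8}
\end{equation}

Consider next a sunset with cubic coupling $f$. Its lines $1,2,3$ have squared
masses $x,y,z$ and charges $q_i$, oriented so that $\sum q_i=0$. Line 3 is the
light one. The energy density is $-|f|^2$ times the integral over $\xi$ of three
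propagators. This integral is Gaussian and leaves
\begin{equation}
E=-\hbar^2|f|^2\!\int\! d^3t\;e^{-xt_1-yt_2-zt_3}\,\mathcal{W},\qquad
\mathcal{W}=U^{-d/2}\Big[1-\frac16\sum_i\theta_i^2
-\frac{\omega}{3U}\sum_ib_i^2t_i\Big]
\label{eq:W}
\end{equation}
to order $B^2$, where $U=t_1t_2+t_2t_3+t_3t_1$ and $\omega=t_1t_2t_3$. Hence
\begin{equation}
\Pi=-\frac{\hbar}{3}|f|^2\sum_iq_i^2K_i,\qquad
K_i=\int\! d^3t\;e^{-xt_1-yt_2-zt_3}\,U^{-d/2}\Big(t_i^2+\frac{2\omega t_i}{U}\Big).
\end{equation}
We set $z=0$ and integrate over $t_3$ with
\begin{equation}
\int_0^\infty\!dt_3\;t_3^n\,U^{-a}=\frac{n!\,\Gamma(a-n-1)}{\Gamma(a)}\,
\frac{(t_1t_2)^{n+1-a}}{(t_1+t_2)^{n+1}} .
\label{eq:t3}
\end{equation}
We then put $t_1=us$, $t_2=\ub s$ and integrate over $s$. With $X=ux+\ub y$,
\begin{align}
K_1&=\frac{\Gamma(1+2\e)}{1-\e}\int_0^1\!du\;u^{1+\e}\ub^{-1+\e}
\Big(1+\frac{2\ub}{2-\e}\Big)X^{-1-2\e},\\
K_3&=\frac{2\Gamma(-\e)}{\Gamma(3-\e)}\,\frac{3\e}{1+\e}\,\Gamma(1+2\e)
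\int_0^1\!du\;(u\ub)^{1+\e}X^{-1-2\e},
\end{align}
and $K_2$ follows from $K_1$ by $x\leftrightarrow y$.

The infrared poles of the two terms of $K_3$ have cancelled, leaving the finite
value $K_3=-3S(x,y)$, where
\begin{equation}
S(x,y)=\int_0^1\!du\,\frac{u\ub}{X}
=\frac{x+y}{2(x-y)^2}-\frac{xy}{(x-y)^3}\ln\frac xy .
\end{equation}
The pole of $K_1$ at $u=1$ is removed by the counterterm
$\delta x=\hbar|f|^2/\e$. According to Eq.~(\ref{eq:shift}), this replaces $K_1$
by $K\equiv K_1-x^{-1-\e}/\e$, that is
\begin{align}
K(x,y)&=\frac{1-\ln x}{x}+\int_0^1\!du\,\frac{u-y/x}{X}\nonumber\\
&=\frac{1-\ln x}{x}+\frac{1}{x-y}-\frac{y(2x-y)}{x(x-y)^2}\ln\frac xy .
\end{align}
At equal masses, $S(x,x)=1/6x$ and $K(x,x)=(\frac12-\ln x)/x$.

We now insert the couplings (\ref{eq:cubic}), with a symmetry factor $1/2$ for the
real field $h$. The scalar sunsets sum to
\begin{align}
\Pi_S=-\frac{\hbar\phi^2}{3}\Big\{&4\kappa_2^2K(x_2,x_2)+\kappa_1^2K(x_1,x_1)
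\nonumber\\
&+\frac{\lambda_4^2}{4}\big[4K(x_2,x_1)+K(x_1,x_2)+K(x_1,x_0)
-3S(x_2,x_1)-3S(x_1,x_0)\big]\Big\}.
\label{eq:PiS}
\end{align}

\subsection{The amplitude to all orders in $\lambda_iv^2/M^2$}

In this subsection we count $\lambda_{1,\dots,4}\,v^2$ as being of the order of
$x_q$. We drop two-loop terms of relative order $m_{h,W,Z}^2/x_q$, up to
logarithms. In particular we drop the corrections proportional to $g^2$, $g'^2$
and $\lambda$. The hard region is then $\Pi_8+\Pi_S$.

In the soft region only effective operators with at most two derivatives survive
this approximation. The triplet multiplies the kinetic terms of $h$ and $G^\pm$ by
$1+\delta Z$ and $1+\delta_W$. The $p^2$ term of the one-loop bubble gives
\begin{equation}
\delta Z=\hbar\phi^2\sum_q\frac{\kappa_q^2}{6x_q},\qquad
\delta_W=\frac{\hbar\lambda_4^2\phi^2}{4}\,\big[S(x_2,x_1)+S(x_1,x_0)\big].
\end{equation}
By gauge invariance $m_W^2(\phi)=\frac14g^2\phi^2(1+\delta_W)$, while the fermion
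masses stay linear in $\phi$. Thus $v_F^2\equiv(\sqrt2G_F)^{-1}=v^2(1+\delta_W)$.
Relative to the SM at the same $G_F$, the fermion couplings of $\Hh$ are
multiplied by $1+\frac12(\delta_W-\delta Z)$, and its $WW$ coupling by the further
factor $1+D\delta_W$.

In the unitary gauge, the soft loops are the SM fermion and $W$ loops with these
rescaled couplings. They are finite, so the $O(\e)$ parts of $\delta Z$ and
$\delta_W$ play no role. This agrees with the absence of infrared poles in $\Pi_S$.

The one-loop triplet term carries the factor $v_Fv$ and the Higgs wave-function
factor. Once it is expressed through $v_F^2$, it is therefore multiplied by
$1-\frac12(\delta_W+\delta Z)$. The top quark does not couple to $\Delta$, and
corrects this term only through the same two quantities. Its standard one-loop
self-energies give
\begin{equation}
\delta_W^t=3\hbar y_t^2\big(\tfrac12-\ln m_t^2\big),\qquad
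\delta Z^t=-3\hbar y_t^2\,\partial_s\big[(s-4m_t^2)L(s,m_t^2)\big]_{s=m_h^2},
\end{equation}
where $y_t^2=2m_t^2/v^2$ and $L(s,x)=\int_0^1du\,\ln(x-u\ub s)$.

Finally, the figure-eight need not be expanded in $m_h$, because it factorizes.
There are three ways to attach the external legs.
\begin{itemize}
\item If each loop carries one photon, the loop without $\Hh$ is a correlator of
$|\chi_q|^2$ with a single current. It vanishes by Furry's theorem.
\item If all three legs are on the same loop, the other loop shifts its mass to
$\bar x_q=x_q+\hbar\sum_{q'}\Lambda_{qq'}x_{q'}(\ln x_{q'}-1)$.
\item If $\Hh$ is alone on one loop, that loop is a bubble, and it shifts
$\kappa_q$ by $\hbar\sum_{q'}\Lambda_{qq'}\kappa_{q'}L(m_h^2,x_{q'})$.
\end{itemize}
At $m_h=0$ these shifts reproduce $D\Pi_8$. Collecting all terms, we obtain
\begin{equation}
\boxed{\begin{aligned}
\Am={}&\Am_{\rm SM}+\sum_qq^2\,\frac{v_F^2}{2\bar x_q}\,
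A_0\Big(\frac{m_h^2}{4\bar x_q}\Big)\,\kappa_q^{\rm eff}
+\frac{\delta_W-\delta Z}{2}\,\Am_{\rm SM}+A_1(\tau_W)\,D\delta_W+D\Pi_S,\\
\kappa_q^{\rm eff}={}&\kappa_q\Big[1-\frac{\delta_W+\delta Z+\delta_W^t+\delta Z^t}{2}\Big]
+\hbar\sum_{q'}\Lambda_{qq'}\,\kappa_{q'}\,L(m_h^2,x_{q'}).
\end{aligned}}
\label{eq:resA}
\end{equation}
The derivatives are taken with $Dx_q=\frac12\kappa_q\phi^2$, at $\phi=v$. The
purely SM radiative corrections are understood to be included in the first term.
The terms in $\lambda_2$, $\lambda_3$ and $y_t^2$ are exact in $m_h$. At this
order the pole masses are
\begin{equation}
M_q^2=\bar x_q+\hbar v^2\,{\rm Re}\!\int_0^1\!du\Big[\kappa_q^2\ln(u^2x_q+\ub m_h^2)
+\frac{\lambda_4^2}{4}\sum_{q'=q\pm1}\ln(ux_{q'}-u\ub x_q)\Big],
\end{equation}
where the sum runs over the components that exist.

For $\lambda_4=0$ all components have the same mass $\bar x$. With
$r=\lambda_1v_F^2/2\bar x$, and setting $m_h=0$ outside $\Am_{\rm SM}$,
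Eq.~(\ref{eq:resA}) becomes
\begin{align}
\Am-\Am_{\rm SM}=\frac{5r}{3}\Big\{1&+\hbar\lambda_1\Big[2(1-r)\ln\bar x
+\frac{5r}{2}-1-\frac{3}{10}\Am_{\rm SM}\Big]\nonumber\\
&+\hbar(8\lambda_2+6\lambda_3)\ln\bar x
+3\hbar y_t^2\Big(\ln m_t^2+\frac1{12}\Big)\Big\}.
\label{eq:deg}
\end{align}

\subsection{Gauge boson exchange}

Let line 3 of the sunset now be a charged vector, coupled with strength $g_c$ to
the current $i(\varphi_2D_\mu\varphi_1-\varphi_1D_\mu\varphi_2)$ of the two
scalars. We diagonalize $iF_{\mu\nu}/B$. Its eigenvalues are $\eta=\pm1$ in the
plane transverse to the field and $\eta=0$ in the other $d-2$ directions. Define
\begin{equation}
R_i=b_i(\coth\theta_i-\eta)\quad(\eta=\pm1),\qquad R_i=1/t_i\quad(\eta=0).
\end{equation}
Acting on the integrand of Eq.~(\ref{eq:prop}) together with its phase, covariant
derivatives at the two ends bring down $-\frac12R\,\xi$ and $+\frac12\xi^TR$. A
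derivative at each end of the same line gives in addition $\frac12R$. The two
currents thus produce the matrix
\begin{equation}
\tfrac12(R_1+R_2)-\tfrac14(R_1-R_2)\,\xi\xi^T\,(R_1-R_2).
\end{equation}
The Gaussian average replaces $\xi\xi^T$ by $2/(R_1+R_2+R_3)$, where we used
$\sum b_i=0$. The magnetic moment of the vector supplies a factor
$e^{2\eta\theta_3}$. Therefore
\begin{equation}
E=-\hbar^2g_c^2\!\int\! d^3t\;e^{-xt_1-yt_2-zt_3}\,\mathcal{W}
\sum_{\rm directions}e^{2\eta\theta_3}\,
\frac{4R_1R_2+R_3(R_1+R_2)}{2(R_1+R_2+R_3)} .
\end{equation}
For a neutral real vector there is an extra factor $1/2$.

We expand to order $B^2$ and eliminate the products $q_iq_j$ through
$2q_1q_2=q_3^2-q_1^2-q_2^2$ and its permutations. This gives
\begin{equation}
\Pi=2\hbar g_c^2\sum_iq_i^2V_i,\qquad
V_i=\int\! d^3t\;e^{-xt_1-yt_2-zt_3}\,U^{-d/2-1}N_i ,
\label{eq:PiV}
\end{equation}
where, with $n=t_1+t_2+4t_3$,
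\begin{align}
N_1&=-nt_1\Big[\frac{d}{12}t_1+\frac{d+2}{6}\frac{\omega}{U}\Big]
+\frac{(t_2+4t_3)t_1^2}{3}+4t_3^2(t_1-t_2)-2\omega,\\
N_3&=-nt_3\Big[\frac{d}{12}t_3+\frac{d+2}{6}\frac{\omega}{U}\Big]
+8t_3^3+\frac{13}{3}(t_1+t_2)t_3^2+3\omega ,
\end{align}
and $N_2$ is $N_1$ with $t_1\leftrightarrow t_2$.

In the hard region we expand the integrand to first order in $z$ and use
Eq.~(\ref{eq:t3}). With $p=u\ub$,
\begin{equation}
V_i=\frac{1}{(1-\e)(2-\e)}\int_0^1\!du\;p^\e
\Big[\Gamma(2\e)X^{-2\e}\,v_i-z\,\Gamma(1+2\e)X^{-1-2\e}\,w_i\Big],
\end{equation}
where
\begin{align}
v_1&=-\frac{(1-\e)(2-\e)}{6\ub^2}+\frac{2\e u}{3\ub}-\frac{8u}{3}-2
-\frac{8(u-\ub)}{\e},\\
v_3&=\frac{12(4+\e)\,p}{\e(1+\e)}-\frac8\e+2,\\
w_1&=-\frac{d\,u}{12\,\ub}-\frac{u+4u^2}{3}+\frac{4p(1+2u)}{\e}
+\frac{24\,p\,(u-\ub)}{\e(1+\e)},\\
w_3&=\frac{1}{\e(1+\e)}\Big[(20-3\e)\,p-\frac{16(14+3\e)}{2+\e}\,p^2\Big].
\end{align}
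At order $\phi^2/M^2$ we need only the first derivatives at $x=y=M^2$, $z=0$.
There the $u$ integrals are Euler Beta functions. At $Q=M$, in units of $1/M^2$,
\begin{equation}
\begin{aligned}
\partial_xV_1&=\frac1{2\e}-\frac12, &
\partial_yV_1&=-\frac1{2\e}+\frac32, &
\partial_zV_1&=-\frac1{2\e}+\frac5{12},\\
\partial_xV_3&=\frac13, &
\partial_yV_3&=\frac13, &
\partial_zV_3&=\frac1{5\e}-\frac{33}{100}.
\end{aligned}
\label{eq:dV}
\end{equation}

The complete mass counterterm is the pole of the on-shell one-loop self-energy of
$\chi_q$:
\begin{align}
\delta x_q=\frac{\hbar}{\e}\Big[&\sum_Vg_c^2\,(3m_V^2-2x_q-x_{q'})
+\frac{\kappa_q}{2}(m_h^2+m_{G^0}^2)+\kappa_{2-q}\,m_{G^\pm}^2\nonumber\\
&+\sum_{q'}\Lambda_{qq'}x_{q'}+\kappa_q^2\phi^2
+\sum_{q'=q\pm1}\frac{\lambda_4^2\phi^2}{4}\Big].
\label{eq:ct}
\end{align}
The first sum runs over the transitions $\chi_q\to\chi_{q'}V$. The second line is
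already included in $\Pi_8$ and $\Pi_S$. The light masses are field dependent.
Their $\phi^2$ terms are $3\lambda\phi^2/4$ for $h$, $\lambda\phi^2/4+m_Z^2$ for
$G^0$, and $\lambda\phi^2/4+m_W^2$ for $G^\pm$.

\subsection{The complete correction at order $v^2/M^2$}

For $M\gg v$ the effective theory is the SMEFT. In the Warsaw basis, the
coefficient of $e^2H^\dagger HF_{\mu\nu}F^{\mu\nu}$ is
\begin{equation}
C_{\gamma\gamma}=\frac{C_{HB}}{g'^2}+\frac{C_{HW}}{g^2}-\frac{C_{HWB}}{gg'}
\equiv\frac{\hbar\,c}{2M^2}.
\end{equation}
By Eq.~(\ref{eq:Pi}), $c$ is the coefficient of $\phi^2/M^2$ in $\Pi$, and it adds
$c\,v^2/M^2$ to $\Am$ at tree level. The redundant bosonic operators contain
$D_\mu H$ or $D^\mu X_{\mu\nu}$, with $X$ a field strength, and vanish in our
background. Removing them by the equations of motion does not generate
$H^\dagger HX^2$, so $c$ is unaffected.

The hard region still has infrared poles, which cancel against the ultraviolet
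poles of the soft region. A finite remainder could arise from the $O(\e)$ parts of
the one-loop coefficients. However, all one-loop dimension-six terms come from a
single heat-kernel coefficient. Their only dependence on $\e$ is the common factor
$\Gamma(1+\e)e^{\gamma_E\e}(Q/M)^{2\e}$, which is $1+O(\e^2)$ at $Q=M$. The $\MS$
coefficient at $Q=M$ is thus the finite part of the hard region.

For $W$ exchange, $g_c^2=g^2$ for both pairs $(\chi_2,\chi_1)$ and
$(\chi_1,\chi_0)$, and $z=g^2\phi^2/4$. For the neutral vectors, with $T_3=q-1$,
\begin{equation}
\sum_{\gamma,Z}g_c^2=g^2T_3^2+g'^2,\qquad
\sum_{\gamma,Z}g_c^2\,z=\tfrac14(g^2T_3-g'^2)^2\phi^2 .
\end{equation}
From Eqs.~(\ref{eq:Pi8}), (\ref{eq:PiS}), (\ref{eq:PiV}) and (\ref{eq:dV}), the
finite parts are, in units of $\hbar\phi^2/M^2$,
\begin{equation}
\begin{array}{ll}
\Pi_8:&\frac13(4\lambda_2+3\lambda_3)\,\sigma,\\[4pt]
\Pi_S:&-\frac16(4\kappa_2^2+\kappa_1^2+\lambda_4^2),\\[4pt]
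\gamma,Z:&4g^2\kappa_2+g'^2\sigma+\frac5{24}\big[4(g^2-g'^2)^2+g'^4\big],\\[4pt]
W:&g^2\big(\frac{28}{3}\kappa_1-2\kappa_2\big)+\frac{23}{25}g^4,\\[4pt]
\mbox{counterterm}:&\frac12(2g^2+g'^2)\,\sigma .
\end{array}
\end{equation}
The last entry comes from the term $-3\hbar(2g^2+g'^2)M^2/\e$ of
Eq.~(\ref{eq:ct}), multiplied by the expansion of $x_q^{-\e}$ in
Eq.~(\ref{eq:shift}). The other terms in the first line of Eq.~(\ref{eq:ct}) give
pure poles at this order. Summing, we find at $Q=M$
\begin{equation}
\boxed{\begin{aligned}
c=\frac{\sigma}{6}+\hbar\Big[&\frac{4\lambda_2+3\lambda_3}{3}\,\sigma
-\frac56\lambda_1^2-\frac16\lambda_1\lambda_4-\frac5{24}\lambda_4^2
+\Big(\frac{49}{3}\lambda_1+\frac{31}{6}\lambda_4\Big)g^2\\
&+\frac32\,\sigma g'^2+\frac{263}{150}\,g^4-\frac53\,g^2g'^2
+\frac{25}{24}\,g'^4\Big].
\end{aligned}}
\label{eq:resB}
\end{equation}

The soft region is the on-shell one-loop SMEFT amplitude, linear in the $\MS$
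dimension-six coefficients. It is known \cite{SMEFT,Dedes}, and is given for
instance in Eq.~(3.28) of \cite{Dedes}. It requires the coefficients only at one
loop, where they are listed in \cite{match}. The two-loop coefficients enter the
amplitude only through $C_{\gamma\gamma}$. Evaluating that amplitude with the
one-loop coefficients at $Q=M$, and adding to $\Am$ the square bracket of
Eq.~(\ref{eq:resB}) times $\hbar v^2/M^2$, therefore gives all two-loop triplet
terms of order $v^2/M^2$.

To combine this with Eq.~(\ref{eq:resA}), one adds the part of
Eq.~(\ref{eq:resA}) that is of higher order in $v^2/M^2$.

\section{Theoretical checks, Numerics and Discussions}

\subsection{Theoretical checks}

\paragraph{The real triplet.}
Take one charged scalar with $\kappa=\lambda_{HT}$, no Goldstone graph, and
$\Lambda\to5\lambda_T$. Then $\hbar e^2(\Pi_8+\Pi_S)$ coincides with the two-loop
photon self-energy of Degrassi and Slavich, Eq.~(32) of \cite{DS2}, which was
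computed diagrammatically in the unitary gauge.

\paragraph{Scale independence.}
Since $\partial K(x,y)/\partial\ln Q^2=1/x$, the explicit $Q$ dependence of
$\Pi_8+\Pi_S$ cancels the running of $x_q$ given by the second line of
Eq.~(\ref{eq:ct}). The top logarithms in Eq.~(\ref{eq:resA}) cancel the running
$d\kappa_q/d\ln Q^2\supset3\hbar y_t^2\kappa_q$.

\paragraph{The gauge beta function.}
At order $\phi^0$ the poles are $V_1=-1/2\e$ and $V_3=-1/3\e$. Set $g'=0$ and sum
Eq.~(\ref{eq:PiV}) over a multiplet of index $T$ and Casimir $C_R$, including the
counterterm. The pole of $\Pi$ is then
$-\hbar g^2T(4C_R+\frac23C_A)/2\e$, with $C_A=2$. This is the known two-loop
contribution of a complex scalar to the gauge beta function \cite{MV}.

\paragraph{The SMEFT anomalous dimension.}
From Eqs.~(\ref{eq:dV}) and (\ref{eq:ct}), the pole that we dropped in
Eq.~(\ref{eq:resB}) is $\hbar/\e$ times
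\begin{equation}
\frac{3g^2+g'^2}{24}\,\sigma-g^2\lambda_4+\frac{g^4}{5}
+\frac{\lambda\sigma}{4}+\frac{\lambda\lambda_4}{3}.
\label{eq:pole}
\end{equation}
It must equal the rate of change of $C_{\gamma\gamma}\phi^2$ with $\ln Q^2$, in
the same normalization. The published anomalous dimensions \cite{RGE}, see also
Eqs.~(3.23)--(3.25) of \cite{Dedes}, give
\begin{equation}
\frac{dC_{\gamma\gamma}}{\hbar\,d\ln Q^2}=\gamma\,C_{\gamma\gamma}
+(\lambda-3g^2)\frac{C_{HWB}}{gg'}-9gC_W,\qquad
\gamma=\frac32\lambda+3y_t^2-\frac94g^2-\frac34g'^2 .
\label{eq:RGE}
\end{equation}
For $D_\mu=\partial_\mu+igW_\mu+\dots$, the one-loop coefficients are
$C_{HWB}=\hbar gg'\lambda_4/6M^2$ and $C_W=-\hbar g^3/90M^2$. In our gauge
$d\ln\phi^2/d\ln Q^2=\hbar(3g^2+g'^2-3y_t^2)$. These values reproduce all the
terms of Eq.~(\ref{eq:pole}).

\paragraph{The finite parts.}
The vector graph can also be written as a trace over covariant momenta, and
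reduced by commuting the vertices through the propagators. Let $I_{abc}$ be the
ordinary two-loop vacuum integral with propagator powers $a,b,c$ and squared
masses $x,y,z$, stripped of $\hbar^2$. For $q_2=0$ this reduction gives
\begin{align}
V_1+V_3={}&\frac{\Gamma(1+\e)\Gamma(\e-1)}{6}\,\frac{y^{1-\e}}{x^{1+\e}}
+\frac{2x+2y-z}{6}(K_1+K_3)+\Big(\frac4d-2\Big)(I_{211}+I_{112})\nonumber\\
&-\frac4d\big[2xI_{311}+(3x+y-z)I_{212}+2(2x+2y-z)I_{113}\big].
\end{align}
For $q_3=0$ and $x=y$ it gives
\begin{equation}
V_1=\frac{\Gamma(1+\e)\Gamma(\e-1)}{6}\,x^{-2\e}+\frac{4x-z}{6}K_1
-4\Big(1-\frac4d\Big)I_{211}-\frac{16}{d}\,xI_{311}.
\end{equation}
The $y$ and $z$ derivatives of the first expression are
$-\frac1{2\e}+\frac{11}{6}$ and $-\frac3{10\e}+\frac{13}{150}$. The $z$ derivative
of the second is $-\frac1{2\e}+\frac5{12}$. All three agree with
Eq.~(\ref{eq:dV}). The remaining entries follow from the homogeneity and symmetry
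of the $V_i$ and from the poles checked against the beta function.

\subsection{Numerical results}

The numbers below are direct evaluations of the closed formulas. We have not
performed a parameter scan.

It is convenient to trade $M$ for the pole mass $M_p$ of the triplet at $v=0$. At
$Q=M$, the standard one-loop relation is
$M_p^2=M^2[1+7\hbar(2g^2+g'^2)-\hbar(8\lambda_2+6\lambda_3)]$. If we define $c_p$
by $c/M^2=c_p/M_p^2$, the self-couplings $\lambda_{2,3}$ drop out. For $g^2=0.41$
and $g'^2=0.13$, appropriate to the TeV range,
\begin{equation}
c_p\simeq0.917\lambda_1+0.101\lambda_4
-10^{-3}\big(5.3\lambda_1^2+1.1\lambda_1\lambda_4+1.3\lambda_4^2-1.4\big),
\end{equation}
to be compared with $0.833\lambda_1+0.083\lambda_4$ at one loop. The terms linear
in $\lambda_1$ and $\lambda_4$ grow by $10\%$ and $21\%$, entirely because of
gauge boson exchange. Some values are shown in Table~\ref{tab}.

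\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}\hline\hline
$(\lambda_1,\lambda_4)$&$(-0.5,0)$&$(1,0)$&$(4,0)$&$(0,2)$&$(-0.2,2)$\\ \hline
one loop&$-0.417$&$0.833$&$3.333$&$0.167$&$0$\\
two loops&$-0.458$&$0.913$&$3.585$&$0.198$&$0.015$\\ \hline\hline
\end{tabular}
\caption{The matching coefficient $c_p$. In the last column the $H^\pm$ and
$H^{\pm\pm}$ contributions cancel at one loop. The one-loop SMEFT matrix elements
are not included.}
\label{tab}
\end{table}

The relative change of the width induced by $c_p$ is
$-0.019\,c_p\,({\rm TeV}/M_p)^2$. For $\lambda_1=4$, $\lambda_4=0$ and
$M_p=1$~TeV, the one-loop effect is $-6.2\%$ and the new term adds $-0.5\%$.

This can be compared with the leading logarithm, which was already known. For
$\lambda_4=0$, $\lambda=0.52$ and $y_t^2=0.87$, Eq.~(\ref{eq:RGE}) changes the
triplet amplitude by $-\hbar\gamma\ln(M^2/m_h^2)\approx-6\%$ at $M=1$~TeV. The
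two-loop constant gives $+8\%$ to $+10\%$ for the entries of Table~\ref{tab} with
$\lambda_4=0$. Including the running alone is thus not a reliable estimate of the
next-to-leading order correction.

Large quartic couplings are covered by Eq.~(\ref{eq:deg}). In that approximation
all the main production and decay rates are rescaled by a common factor, so the
signal strength $R_{\gamma\gamma}$ of \cite{source} is $|\Am/\Am_{\rm SM}|^2$. At
fixed physical mass the one-loop term depends strongly on the scale at which
$\lambda_1$ is given. For $\lambda_1=2$ and $\lambda_2=\lambda_3=1$, the scalar
and top contributions to the running change it by $18\%$ when $Q$ is doubled.
Equation~(\ref{eq:resA}) removes this dependence at the order considered.

At $Q^2=\bar x$, the relative correction due to $\lambda_1$ is
$\hbar\lambda_1(0.95+2.5\,r)$. It is $5\%$ for $\lambda_1=6$ and
$\sqrt{\bar x}=1$~TeV. For $\lambda_1=8$ and $\sqrt{\bar x}=180$~GeV one has
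$r=7.5$, and it reaches $100\%$. This is the region where \cite{source} recovers a
SM-like rate because the triplet loops overturn the sign of the amplitude. The
mass is too low there for our expansion to be quantitative, but the size of the
correction indicates that the one-loop prediction is not under control in that
region.

\section{Conclusions}

We have extended to two loops the diphoton amplitude of the Type II Seesaw Model
found in \cite{source}. Equation~(\ref{eq:resA}) gives the leading corrections
from the scalar and top couplings, for any splitting of a triplet that is heavy
compared with $m_h$. Equation~(\ref{eq:resB}) gives the two-loop Higgs-photon
coefficient with gauge boson exchange included, which was the missing ingredient
of the next-to-leading order prediction at order $v^2/M^2$. The gauge terms change
the matching by $10\%$ to $20\%$, and should be taken into account when precise
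diphoton data are converted into bounds on the triplet mass and couplings.

Two classes of two-loop terms remain uncomputed: those of order $v_t^2/v^2$ or
involving the triplet Yukawa couplings, and those that are both of order
$v^4/M^4$ or higher and suppressed by $m_{h,W,Z}^2/x_q$. The latter require the
full momentum dependence of the sunset graphs, and will matter for triplet masses
close to the weak scale.

\end{document}
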